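\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\RM}{\mathsf{RM}}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[A short proof of the minimal degree formula]{A short proof of the minimal degree formula for Rhodes semisimple semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the formula of Margolis and Steinberg for the least number of points on which a finite Rhodes semisimple semigroup acts faithfully by partial transformations. The original proof goes through the structure theory of transitive and semisimple actions. We instead exhibit, inside an arbitrary faithful action, pairwise disjoint subsets that account for the terms of the formula. The only fact used from semigroup theory is that finite semigroups are stable. The same count gives a lower bound for every finite semigroup.
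\end{abstract}

\maketitle

\section{Introduction}

Throughout, every semigroup is finite and actions are written on the right. By the semigroup form of Cayley's theorem, a semigroup $S$ acts faithfully on some finite set. Let $m(S)$ be the least size of a set on which $S$ acts faithfully by partial transformations.

For groups this is the minimal permutation degree, studied by Johnson~\cite{Johnson} and hard to compute in general. For semigroups one therefore looks for a reduction to groups. Easdown treated fundamental inverse semigroups~\cite{Easdown87} and semilattices of groups~\cite{Easdown88}, and Schein~\cite{Schein} treated all inverse semigroups. Margolis and Steinberg~\cite{MS} extended these results to Rhodes semisimple semigroups, that is, to those with a faithful completely reducible complex representation. Their main theorem~\cite[Theorem~2.8]{MS} reads $m(S)=\sum d_J$. The sum is over certain regular $\mathscr J$-classes $J$, and $d_J$ is a minimum over permutation representations of the maximal subgroup of $J$. For families outside this class, such as rectangular bands and diagram monoids, see~\cite{bands,diagram}.

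The only proof of the theorem known to us is the original one, which has five steps. It attaches to each transitive action a $\mathscr J$-class, its apex; replaces an action by its semisimplification; characterizes the faithful semisimple actions; establishes a maximality property of Green's congruence; and covers a semisimple action by tensor products. These are items 2.1, 2.2, 2.5, 2.6 and~2.7 of~\cite{MS}. Most of this work serves the lower bound, which is obtained by transforming a given action into a standard one.

Here we prove the full theorem without transforming the action. Let $e$ be an idempotent of $J$, let $R$ be its $\mathscr R$-class and let $I$ be the ideal of elements strictly below $J$. The conditions at lower $\mathscr J$-classes that occur in the theorem amount to the equations $zs=zt$ for $z\in I$ (Lemma~\ref{l:below}). Equations pass to every action $\Omega$, so such elements $s,t$ can only be told apart by points outside $\Omega I$. Consequently, if $\Omega$ is faithful, then $X=\Omega e\setminus\Omega I$ is one of the permutation representations competing in the definition of $d_J$, and $XR$ has at least $d_J$ points. The sets $XR$ belonging to different $\mathscr J$-classes are disjoint, and this is the whole of the lower bound. Of the five steps above, only a version of the sufficiency half of the third remains, and it gives the upper bound.

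Several ingredients are borrowed. The statement and the optimal action are those of~\cite{MS}, which builds on Steinberg's work on linear representations~\cite{GZR}. Our upper bound is a shortened form of the last part of the proof of~\cite[Theorem~2.5]{MS}. That proof also uses the device behind Lemma~\ref{l:below}, namely multiplying by an element in order to discard the $\mathscr J$-classes that are not below it. We realize the optimal action as a set of functions, the image of an induced action in a coinduced one. This construction belongs to Green's theory~\cite[Chapter~6]{Green}, adapted to actions in~\cite{transformations}; compare also~\cite[Proposition~2.16]{MS}. Bounding the number of points by the number of such functions is the Myhill--Nerode argument~\cite{Nerode}. What we contribute is the use of Lemma~\ref{l:below} and the sets $\Omega e\setminus \Omega I$ to count directly in an arbitrary action.

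Section~\ref{s:rss} contains the definitions and the entire proof. In Section~\ref{s:general} we note what survives for arbitrary semigroups. The appendix recalls the standard facts about Green's relations that we use.

\section{Rhodes semisimple semigroups}\label{s:rss}

A \emph{partial $S$-set} is a finite set $\Omega$, possibly empty, with an action of $S$ on $\Omega\cup\{0\}$ fixing the extra point $0$. We read $\alpha s=0$ as ``$\alpha s$ is undefined.'' Thus $m(S)$ is the least size of a faithful partial $S$-set.

We write $\leq$ for the $\mathscr J$-order. In each regular $\mathscr J$-class $J$ choose an idempotent $e=e_J$ and put
\[G_J=J\cap eSe,\qquad R_J=J\cap eS,\qquad I_J=\{z\in S\mid z<e\}.\]
Then $G_J$ is the maximal subgroup at $e$, the set $R_J$ is the $\mathscr R$-class of $e$, and each $r\in R_J$ satisfies $rr^*=e$ for some $r^*\in Se$ (Corollary~\ref{c:green}). The set $I_J$ is an ideal, possibly empty, containing every multiple of $e$ that is not in $J$. We drop the subscript from $e_J$ when $J$ is understood.

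Define two relations on $S$ as follows.
\begin{itemize}
\item $s\equiv_J t$ if $asb=atb$ whenever $a,b\in J$ and at least one of these two products lies in $J$.
\item $s\equiv_{\RM,J}t$ if $as=at$ whenever $a\in J$ and at least one of these two products lies in $J$.
\end{itemize}
The second implies the first, since $a,asb\in J$ forces $as\in J$. The semigroup $S$ is \emph{Rhodes semisimple} if for all $s\neq t$ there is a regular $J$ with $s\not\equiv_J t$.

Following~\cite{MS}, call a regular $\mathscr J$-class $J$ \emph{$\RM$-irreducible} if there are $s\not\equiv_{\RM,J}t$ such that $s\equiv_{\RM,K}t$ for all regular $K<J$, and put
\[M_J=\{g\in G_J\mid g\equiv_{\RM,K}e_J\ \text{for all regular}\ K<J\}.\]
Both definitions can be simplified. Say that $s$ and $t$ \emph{agree below $J$} if $zs=zt$ for all $z\in I_J$.

\begin{Lemma}\label{l:below}
Let $S$ be Rhodes semisimple, let $J$ be a regular $\mathscr J$-class and let $s,t\in S$. The following are equivalent:
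\begin{enumerate}
\item $s$ and $t$ agree below $J$;
\item $s\equiv_{\RM,K}t$ for all regular $K<J$;
\item $s\equiv_K t$ for all regular $K<J$.
\end{enumerate}
In particular, $J$ is $\RM$-irreducible if and only if some $s\not\equiv_{\RM,J}t$ agree below $J$, and $M_J$ consists of the elements of $G_J$ that agree with $e_J$ below~$J$.
\end{Lemma}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Suppose that $zs\neq zt$ with $z\in I_J$. Then there are a regular $\mathscr J$-class $K$ and $a,b\in K$ such that $azsb\neq aztb$ and one of these products lies in $K$. This forces $az\in K$. Hence $K<J$, and the elements $az,b$ show that $s\not\equiv_K t$.
\end{proof}

Next we describe the terms of the formula. Let $X$ be a finite $G_J$-set. For $x\in X$ and $r\in eS$, define a function $f_{x,r}\colon Se\to X\cup\{0\}$ by
\[f_{x,r}(\ell)=\begin{cases}x(r\ell), & \text{if}\ r\ell\in G_J,\\ 0, & \text{otherwise,}\end{cases}\]
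and put
\[D(X)=\{f_{x,r}\mid x\in X,\ r\in R_J\}.\]
The semigroup $S$ acts on functions with domain $Se$ by $(fs)(\ell)=f(s\ell)$, and $f_{x,r}s=f_{x,rs}$. If $r\in R_J$, then $f_{x,r}(r^*)=x\neq 0$. Otherwise $r\in I_J$ and $f_{x,r}$ is identically $0$. So $D(X)$ is a partial $S$-set, with the zero function as its extra point. Call $X$ \emph{admissible} if it is nonempty and $M_J$ acts faithfully on it. For example, $G_J$ itself is admissible. Put
\begin{equation}\label{eq:dJ}
d_J=\min\{|D(X)|\mid X\ \text{is an admissible}\ G_J\text{-set}\}.
\end{equation}

\begin{Rmk}\label{r:same}
This is the number $d_J$ of~\cite{MS}. There one forms the set $X\otimes_{G_J}R_J$ of symbols $x\otimes r$, subject to $xg\otimes r=x\otimes gr$ for $g\in G_J$. The product $(x\otimes r)s$ is $x\otimes rs$ if $rs\in R_J$, and is undefined otherwise. One then counts the classes of Green's congruence, given by $\alpha\sim\beta$ if $\alpha\ell=\beta\ell$ for all $\ell\in Se$. Now $(x\otimes r)\ell$ is defined exactly when $r\ell\in G_J$, in which case it equals $f_{x,r}(\ell)\otimes e$, and the map $x\mapsto x\otimes e$ is injective. Hence $x\otimes r\sim x'\otimes r'$ if and only if $f_{x,r}=f_{x',r'}$, and so
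\[|(X\otimes_{G_J}R_J)/{\sim}|=|D(X)|.\]
In~\cite{MS} permutation representations are tacitly nonempty, and the minimum is restricted to those with no two isomorphic orbits. This restriction does not change~\eqref{eq:dJ}, because deleting a repeated orbit preserves admissibility and cannot enlarge $D(X)$.
\end{Rmk}

We begin with the upper bound.

\begin{Prop}\label{p:upper}
Let $S$ be Rhodes semisimple and, for each $\RM$-irreducible $J$, let $X_J$ be an admissible $G_J$-set. Then $S$ acts faithfully on the disjoint union of the $D(X_J)$.
\end{Prop}
\begin{proof}
Let $s\neq t$ and take a minimal regular $J$ with $s\not\equiv_J t$. By Lemma~\ref{l:below}, $s$ and $t$ agree below $J$, and so $J$ is $\RM$-irreducible. After exchanging $s$ and $t$ if necessary, we have $a,b\in J$ with $asb\in J$ and $asb\neq atb$. Write $e=p(asb)q$ with $p\in eS$ and $q\in Se$, and put
\[r=pa,\qquad \ell=bq,\qquad u=rt\ell.\]
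Since $rs\ell=e$, we have $r\in R_J$ and $\ell\in J\cap Se$. Stability gives $a\in S^1r$ and $b\in\ell S^1$, so $asb\neq atb$ implies $e\neq u$. Also $u$ agrees with $e$ below $J$, because $zu=(zr)t\ell=(zr)s\ell=ze$ for $z\in I_J$.

If $u\in G_J$, then $u\in M_J\setminus\{e\}$ and we choose $x\in X_J$ with $xu\neq x$. If $u\notin G_J$, we choose any $x\in X_J$. In both cases $f_{x,r}s$ takes the value $x$ at $\ell$ and $f_{x,r}t$ does not.
\end{proof}

The lower bound is a direct count.

\begin{Prop}\label{p:lower}
Let $S$ be Rhodes semisimple and let $\Omega$ be a faithful partial $S$-set. For each $\RM$-irreducible $J$ put
\[Z_J=\Omega I_J\cup\{0\},\qquad X_J=\Omega e_J\setminus Z_J.\]
Then:
\begin{enumerate}
\item $X_J$ is an admissible $G_J$-set;
\item $X_JR_J\subseteq\Omega$ and $|X_JR_J|\geq |D(X_J)|$;
\item the sets $X_JR_J$ are pairwise disjoint.
\end{enumerate}
\end{Prop}
\begin{proof}
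Note that $Z_JS\subseteq Z_J$, and that elements agreeing below $J$ act identically on $Z_J$. For $x\in X_J$ and $u\in eSe$ we have
\begin{equation}\label{eq:stay}
xu\in X_J\iff u\in G_J.
\end{equation}
Indeed, if $u\in G_J$, then $xu=xue$ lies outside $Z_J$ because $(xu)u\inv=x$ does. Otherwise $u\in I_J$ and $xu\in Z_J$.

(1) By~\eqref{eq:stay}, $X_J$ is a $G_J$-set. Let $e\neq g\in M_J$. As $\Omega$ is faithful and $g=eg$, some point of $\Omega e$ is moved by $g$. This point is not in $Z_J$, where $g$ acts like $e$. So $M_J$ is faithful on $X_J$.

Since $J$ is $\RM$-irreducible, there are $s,t$ agreeing below $J$ and $a\in J$ with $as\neq at$. Choose $\alpha\in\Omega$ with $\alpha as\neq\alpha at$. Then $\alpha a\notin Z_J$. Writing $a=peq$ with $p,q\in S^1$, we get $\alpha pe\notin Z_J$. So $X_J$ is nonempty.

(2) Let $x\in X_J$ and $r\in R_J$. Then $xr\neq 0$, since $xrr^*=x$. By~\eqref{eq:stay}, the value $f_{x,r}(\ell)$ is $(xr)\ell$ if this point lies in $X_J$, and is $0$ otherwise. Thus the point $xr$ determines the function $f_{x,r}$.

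(3) Suppose that $xr=yw$ with $x\in X_J$, $r\in R_J$, $y\in X_K$ and $w\in R_K$. Then $x=y(wr^*)$. As $x\notin Z_J$, the element $wr^*$ of $Se_J$ is not in $I_J$, and so it is in $J$. Hence $J\leq K$. By symmetry, $J=K$.
\end{proof}

\begin{Thm}[Margolis and Steinberg]\label{t:main}
If $S$ is Rhodes semisimple, then $m(S)=\sum d_J$, the sum being taken over all $\RM$-irreducible regular $\mathscr J$-classes $J$ of $S$.
\end{Thm}
\begin{proof}
Proposition~\ref{p:upper}, applied to sets attaining the minima in~\eqref{eq:dJ}, gives a faithful partial $S$-set of size $\sum d_J$. By Proposition~\ref{p:lower}, every faithful partial $S$-set $\Omega$ satisfies
\[|\Omega|\geq\sum|X_JR_J|\geq\sum|D(X_J)|\geq\sum d_J.\qedhere\]
\end{proof}

The reduction to semisimple actions, with which the original proof begins, now follows from the result.

\begin{Cor}
If $S$ is Rhodes semisimple, then $m(S)$ is attained by a disjoint union of transitive partial $S$-sets.
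\end{Cor}
\begin{proof}
For $r,r'\in R_J$ we have $f_{x,r}(r^*r'\ell)=f_{x,r'}(\ell)$, so $r^*r'$ carries $f_{x,r}$ to $f_{x,r'}$. Hence, for fixed $x$, the set $\{f_{x,r}\mid r\in R_J\}$ equals $fS\setminus\{0\}$ for each of its members $f$. These sets are therefore invariant and transitive, and they partition $D(X)$.
\end{proof}

\begin{Rmk}
The sets $X_JR_J$ of Proposition~\ref{p:lower} need not be invariant, even when $|\Omega|=m(S)$. Let the semilattice $1>e>z$ act on $\{\alpha,\beta\}$ by the identity, the constant map to $\beta$ and the empty map, respectively. The sets in question are $\{\alpha\}$ and $\{\beta\}$, and $e$ carries the first to the second. The count needs only their disjointness, which is why no semisimplification is required.
\end{Rmk}

\section{On a lower bound for arbitrary semigroups}\label{s:general}

The proof of Proposition~\ref{p:lower} uses Rhodes semisimplicity only through the last sentence of Lemma~\ref{l:below}. For an arbitrary semigroup we may take that sentence as a definition. Call a regular $J$ \emph{essential} if some $s\not\equiv_{\RM,J}t$ agree below $J$. Define $d'_J$ by~\eqref{eq:dJ}, with $M_J$ replaced by the group of elements of $G_J$ that agree with $e_J$ below $J$. The same proof then gives the following.

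\begin{Thm}
Every semigroup $S$ satisfies $m(S)\geq\sum d'_J$, the sum being taken over the essential $\mathscr J$-classes.
\end{Thm}

The inequality can be strict. A right zero semigroup with at least two elements is a single essential $\mathscr J$-class. Here $Se=G_J=\{e\}$, so $d'_J=1$, but the semigroup does not act faithfully on one point.

\appendix

\section{Green's relations and completely reducible representations}

Let $S^1$ be $S$ with an identity adjoined. The \emph{$\mathscr J$-order} is the preorder given by $s\leq t$ if $s\in S^1tS^1$. The classes of the associated equivalence relation are the \emph{$\mathscr J$-classes}, and they inherit a partial order. A $\mathscr J$-class is \emph{regular} if it contains an idempotent. The \emph{$\mathscr R$-class} of $s$ is $\{t\mid tS^1=sS^1\}$. The \emph{maximal subgroup} at an idempotent $e$ is the group of units of the monoid $eSe$. The following property is called \emph{stability}; see~\cite[Appendix~A]{qtheor}.

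\begin{Thm}
Let $S$ be a finite semigroup and $a,b\in S$. If $ab$ is in the $\mathscr J$-class of $a$, then $a\in abS^1$. If $ab$ is in the $\mathscr J$-class of $b$, then $b\in S^1ab$.
\end{Thm}

\begin{Cor}\label{c:green}
Let $e$ be an idempotent with $\mathscr J$-class $J$. Then $J\cap eS$ is the $\mathscr R$-class of $e$, each of its elements $r$ satisfies $rr^*=e$ for some $r^*\in Se$, and $J\cap eSe$ is the maximal subgroup at $e$.
\end{Cor}
\begin{proof}
If $r=er\in J$, then stability gives $e=rc$ with $c\in S^1$. So $rS^1=eS^1$, and we may take $r^*=ce$. If also $r\in eSe$, then $er^*$ is a right inverse of $r$ in the finite monoid $eSe$, so $r$ is a unit. The reverse inclusions are clear.
\end{proof}

Finally, Rhodes~\cite{Rhodes} proved that a finite semigroup has a faithful completely reducible representation over $\mathbb C$ exactly when it is Rhodes semisimple in the sense of Section~\ref{s:rss}. This explains the terminology, which is that of~\cite{MS}. It plays no part in our proofs.

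\begin{thebibliography}{99}

\bibitem{bands}
P.~J. Cameron, J.~East, D.~FitzGerald, J.~D. Mitchell, L.~Pebody, and T.~Quinn-Gregson.
Minimum degrees of finite rectangular bands, null semigroups, and variants of full transformation semigroups.
\emph{Comb. Theory}, 3(3):Paper No.~16, 2023.

\bibitem{diagram}
R.~Cirpons, J.~East, and J.~D. Mitchell.
Minimum transformation representations of diagram monoids.
arXiv:2411.14693, 2024.

\bibitem{Easdown87}
D.~Easdown.
The minimal faithful degree of a fundamental inverse semigroup.
\emph{Bull. Austral. Math. Soc.}, 35:373--378, 1987.

\bibitem{Easdown88}
D.~Easdown.
The minimal faithful degree of a semilattice of groups.
\emph{J. Austral. Math. Soc. Ser. A}, 45:341--350, 1988.

\bibitem{Green}
J.~A. Green.
\emph{Polynomial representations of $\mathrm{GL}_n$}.
Lecture Notes in Mathematics 830. Springer, Berlin, 1980.

\bibitem{Johnson}
D.~L. Johnson.
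Minimal permutation representations of finite groups.
\emph{Amer. J. Math.}, 93:857--866, 1971.

\bibitem{MS}
S.~Margolis and B.~Steinberg.
On the minimal faithful degree of Rhodes semisimple semigroups.
\emph{J. Algebra}, 633:788--813, 2023. Numbering follows arXiv:2302.06539.

\bibitem{Nerode}
A.~Nerode.
Linear automaton transformations.
\emph{Proc. Amer. Math. Soc.}, 9:541--544, 1958.

\bibitem{Rhodes}
J.~Rhodes.
Characters and complexity of finite semigroups.
\emph{J. Combinatorial Theory}, 6:67--85, 1969.

\bibitem{qtheor}
J.~Rhodes and B.~Steinberg.
\emph{The $q$-theory of finite semigroups}.
Springer Monographs in Mathematics. Springer, New York, 2009.

\bibitem{Schein}
B.~M. Schein.
The minimal degree of a finite inverse semigroup.
\emph{Trans. Amer. Math. Soc.}, 333:877--888, 1992.

\bibitem{transformations}
B.~Steinberg.
A theory of transformation monoids: combinatorics and representation theory.
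\emph{Electron. J. Combin.}, 17:Research Paper 164, 2010.

\bibitem{GZR}
B.~Steinberg.
Extensions of theorems of Gasch\"utz, \v{Z}mud$'$ and Rhodes on faithful representations.
arXiv:2201.09129, 2022.

\end{thebibliography}

\end{document}
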